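\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Embedded singular spectrum at every coupling]{Embedded singular spectrum of Schr\"odinger operators at every coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study half-line Schr\"odinger operators $-d^2/dx^2+\lambda V$ with a fixed boundary condition as the coupling constant $\lambda$ varies. We construct a smooth potential, of order $O(x^{-\alpha})$ for all $\alpha<1$, which at every $\lambda\neq0$ produces singular continuous spectrum $[0,\infty)$ and a fixed dense set of positive eigenvalues. Thus asymptotic completeness, which is known for almost every boundary condition, can fail for every nonzero coupling. We also prove that the couplings at which a given positive energy is an eigenvalue can form any $F_\sigma$ set not containing $0$. Both results are false for $\alpha=1$.
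\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

When a one-dimensional Schr\"odinger operator has a slowly decaying potential, singular spectrum can be embedded in its absolutely continuous spectrum. To fix the setting, let $V$ be bounded and real-valued and consider
\[
H_\lambda=-\frac{d^2}{dx^2}+\lambda V,\qquad \lambda\in\bbR,
\]
on $L^2(0,\infty)$ with the Dirichlet boundary condition. We denote its canonical spectral measure by $\mu_\lambda$. If $V(x)=O(x^{-\alpha})$ with $\alpha>1/2$, the absolutely continuous spectrum is $[0,\infty)$ by results of Christ--Kiselev \cite{CK98} and Remling \cite{Rem}; Deift--Killip \cite{DK} extended this to $V\in L^2$.

The first embedded eigenvalue was found by von Neumann--Wigner \cite{vNW}. Naboko \cite{Nab} and Simon \cite{Sim97} embedded dense sets of eigenvalues with potentials obeying
\begin{equation}\label{eqCoulomb}
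|V(x)|\le \frac{h(x)}{1+x},
\end{equation}
where $h>0$ tends to infinity arbitrarily slowly. Embedded singular continuous spectrum was obtained by Denisov \cite{Den} for $V\in L^2$, and by Kiselev \cite{Kis} under \eqref{eqCoulomb}, which solved a problem of Simon \cite{Sim00}.

Each of these constructions is tuned to a single operator, and there are many results showing that embedded singular spectrum is unstable. Christ--Kiselev \cite{CK02} proved that for a potential in $L^1+L^p$, $1<p<2$, modified wave operators exist and map onto the absolutely continuous subspace. They also proved asymptotic completeness, meaning that in addition there is no singular continuous spectrum, for almost every boundary condition and for certain random potentials. Generic perturbations remove embedded eigenvalues in a variety of settings \cite{AHS,AHM}; for instance, the integrable perturbations which preserve the Wigner--von Neumann eigenvalue form a manifold of codimension one \cite{CHM}.

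The most basic way to vary the operator is to change $\lambda$. If $V\ge0$, a fixed set of zero Lebesgue measure has $\mu_\lambda$-measure zero for a.e.\ $\lambda$, by spectral averaging \cite{Sim98}. Moreover, a fixed energy is then an eigenvalue for at most countably many $\lambda$, because the eigenfunctions are orthogonal in $L^2(V\,dx)$. Such arguments need a sign condition (see Gesztesy--Naboko--Nichols \cite{GNN} for the abstract setting), whereas the potentials which create embedded spectrum typically oscillate around zero. This leaves the following question: \emph{for a given $V\in L^p$, $p<2$, is the spectrum of $H_\lambda$ on $(0,\infty)$ purely absolutely continuous for almost every $\lambda$, or at least for some $\lambda\neq0$?} We are not aware of an earlier answer in either direction.

In this paper, we show that the answer is negative, even for potentials with
\begin{equation}\label{eqDecay}
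V\in C^\infty([0,\infty)),\qquad V(x)=O(x^{-\alpha})\ \text{ as }x\to\infty,\ \text{ for every }\alpha<1.
\end{equation}
Our first theorem characterizes the sets of couplings at which given energies are eigenvalues:

\begin{theorem}\label{thmPP}
Let $E_1,E_2,\dots$ be distinct positive numbers and let $\Omega_1,\Omega_2,\dots\subset\bbR$. There exists $V$ obeying \eqref{eqDecay} such that
\begin{equation}\label{eqOmega}
\{\lambda\in\bbR\mid E_j\text{ is an eigenvalue of }H_\lambda\}=\Omega_j,\qquad j=1,2,\dots,
\end{equation}
if and only if each $\Omega_j$ is an $F_\sigma$ set which does not contain $0$.
\end{theorem}

In particular, the operators $H_\lambda$, $\lambda\ne0$, can all share a dense set of positive eigenvalues. They can also share a singular continuous measure:

\begin{theorem}\label{thmSC}
The potential in Theorem~\ref{thmPP} can be chosen so that, in addition, there is a singular continuous probability measure $\beta$ with $\supp\beta=[0,\infty)$ and
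\[
\beta\ll\mu_\lambda\qquad\text{for every }\lambda\neq0.
\]
In particular, the singular continuous spectrum of $H_\lambda$ is $[0,\infty)$ for every $\lambda\neq0$.
\end{theorem}

Combining this with the existence theorem of \cite{CK02} quoted above gives:

\begin{corollary}
There is a potential obeying \eqref{eqDecay} such that, for every $\lambda\neq0$, the modified wave operators for $H_\lambda$ exist and are not asymptotically complete.
\end{corollary}

The condition \eqref{eqDecay} is optimal on the power scale. If $|V(x)|\le C/(1+x)$, there is no singular continuous spectrum \cite{Kis}, and the equation for the Pr\"ufer amplitude shows that eigenvalues obey $E\le C^2\lambda^2$, so $\Omega_j$ cannot accumulate at $0$. We do not know whether \eqref{eqDecay} can be improved to \eqref{eqCoulomb}.

Let us describe the proof. A Wigner--von Neumann term contracts one solution and expands all others, so the Dirichlet solution must be aligned with the contracted one for uncountably many $\lambda$ at once. A theorem of Killip--Sims \cite{KS} rules out the obvious building block: a nonzero compactly supported potential cannot take a fixed free solution to a multiple of itself for an interval of couplings. We work with approximate building blocks instead. A nonoscillating bump rotates solutions by the WKB phase $-\frac{\lambda}{2k}\int V$, where $E=k^2$. Placing a resonant term between two opposite bumps therefore multiplies its effect by $e^{2i\lambda t}$, with $t$ at our disposal, and this allows us to prescribe transfer matrices through Fourier series in $\lambda$. The main estimate, Lemma~\ref{lemGate}, does so with an error which is a negative power of $x$, using a potential barely larger than $1/x$.

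Fourier synthesis in an unknown field strength comes from the control of spin ensembles, particularly Pryor--Khaneja \cite{PK} (see also \cite{LK,BCR}). Recursive correction of the error is familiar from composite pulses \cite{BHC}, and giving up some regularity at each step is as in KAM theory. Treating different energies on successive intervals follows Jitomirskaya--Liu \cite{JL} and Liu--Ong \cite{LO}. For Theorem~\ref{thmSC}, we use Kiselev's strategy \cite{Kis} of repeatedly splitting an eigenvalue into two with almost no loss of mass; our splitting lemma is a different one, since the two new energies must not depend on $\lambda$.

The results carry over to some other geometries:

\begin{example}\label{exRadial}
Let $V$ be as in Theorem~\ref{thmSC}, with $\Omega_j=\bbR\setminus\{0\}$ for all $j$. For $d\in\{1,3\}$ and every $\lambda\ne0$, the operator $-\Delta+\lambda V(|x|)$ on $L^2(\bbR^d)$ has singular continuous spectrum $[0,\infty)$, and each $E_j$ is an eigenvalue.
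\end{example}

For waves in a stratified medium, the frequency acts as a coupling constant. An eigenvalue at one coupling gives a trapped mode at one frequency, whereas our potentials give entire branches of guided modes:

\begin{example}\label{exStratified}
Given distinct $E_j>0$, there is $V$ obeying \eqref{eqDecay} and $|V|\le1/2$ such that
\[
(1+V(|z|))\,\partial_t^2\psi=\Delta_y\psi+\partial_z^2\psi,\qquad (y,z)\in\bbR^d\times\bbR,
\]
has a solution $e^{i(\xi\cdot y-\omega t)}f(z)$ with $0\ne f\in L^2(\bbR)$ whenever $\omega^2=|\xi|^2+E_j$. All these modes lie inside the radiation continuum $\omega^2>|\xi|^2$.
\end{example}

\section{Observations about functions of the coupling constant}

From now on, $I$ always denotes one of the sets
\[
I_s=\{\lambda\in\bbR\mid 2^{-s}\le|\lambda|\le2^s\},\qquad s=1,2,\dots.
\]
For $0<\rho\le1$, let $\cA_\rho(I)$ consist of the functions $f(\lambda)=\int e^{i\lambda t}\,dm(t)$, $\lambda\in I$, where $m$ is a complex measure with $\int e^{\rho\sqrt{|t|}}\,d|m|(t)<\infty$. The norm $\|f\|_{\rho,I}$ is the infimum of this integral over all such representations. We define $\cA_\rho(\bbR)$ in the same way. The weight is submultiplicative, so these are unital Banach algebras. The norms increase with $\rho$ and with the underlying set, and
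\[
\sup_I|f|\le\|f\|_{\rho,I}=\|\bar f\|_{\rho,I},\qquad \|e^{i\lambda t}\|_{\rho,I}\le e^{\rho\sqrt{|t|}}.
\]
Every $f\in\cA_\rho(I)$ extends to $\bbR$ with at most twice the norm, and the extension can be taken real if $f$ is real. We omit $I$ from the notation when it is fixed.

We call $g$ a Gevrey function if, locally, $|g^{(n)}|\le C^{n+1}(n!)^{3/2}$. A \emph{cutoff} is a compactly supported Gevrey function $\bbR\to[0,1]$. For a compact set contained in an open set, there is a cutoff equal to $1$ on the first and supported in the second \cite[Chapter 1]{Hor}. Gevrey functions form an algebra containing the real analytic functions. The compactly supported ones obey $|\hat g(t)|\le Ce^{-c|t|^{2/3}}$, so they belong to $\cA_1(\bbR)$. Hence every function analytic near $I$ belongs to $\cA_1(I)$. For a cutoff $\chi$ supported in $I$, we have
\begin{equation}\label{eqCutoff}
\|\chi f\|_{\rho,\bbR}\le\|\chi\|_{1,\bbR}\|f\|_{\rho,I}.
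\end{equation}

\begin{lemma}\label{lemFourier}
There are $t_0,C>0$, depending only on $I$, such that every $f\in\cA_\rho(I)$ can be written on $I$ as
\[
f(\lambda)=\sum_{t\in t_0\bbZ}c_te^{2i\lambda t},\qquad \sum_{t\in t_0\bbZ}|c_t|e^{\rho\sqrt{2|t|}}\le C\|f\|_\rho.
\]
\end{lemma}

\begin{proof}
Take a cutoff $\chi$ equal to $1$ on $I$, and $t_0$ such that $\supp\chi\subset(-\frac{\pi}{2t_0},\frac\pi{2t_0})$. If $m$ represents $f$, the Fourier coefficients of $\chi(\lambda)\int e^{i\lambda r}dm(r)$ on this interval obey $|c_t|\le C\int e^{-2\sqrt{|2t-r|}}\,d|m|(r)$. Use $\sqrt{2|t|}\le\sqrt{|r|}+\sqrt{|2t-r|}$ and sum in $t$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thmSC}.

\begin{lemma}\label{lemLog}
Let $g_n:\bbR\to\bbR$ be real analytic, with $\inf_n\min_Ig_n>0$. If $\rho_n\downarrow0$ and $\sum_n\rho_n^{-2}\|g_n-g_{n-1}\|_{\rho_n}<\infty$, then $\sup_n\|\log g_n\|_{\rho_n}<\infty$.
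\end{lemma}

\begin{proof}
A function $f$ analytic near $I$ has a Gevrey extension $\tilde f$ from $I$, supported in a fixed compact set, with $\|\tilde f\|_{C^1(\bbR)}\le C_I\|f\|_{C^1(I)}$. To get it, multiply $f'$ by a cutoff which equals $1$ on a component of $I$ and is supported sufficiently near it, integrate, multiply by a fixed cutoff, and add the results for the two components. By dominated convergence and the Cauchy--Schwarz inequality,
\[
\limsup_{\rho\to0}\|f\|_{\rho}\le C\big\|\widehat{\tilde f}\,\big\|_{L^1}\le C_I'\|f\|_{C^1(I)}.
\]
Since $\|\cdot\|_{C^1(I)}\le3\rho^{-2}\|\cdot\|_\rho$, the $g_n$ are bounded in $C^1(I)$. Therefore
\[
K=\sup_m\limsup_{\rho\to0}\|1/g_m\|_\rho<\infty.
\]
Fix $m$ with $\sum_{l>m}\|g_l-g_{l-1}\|_{\rho_l}\le1/(4K)$. For large $n$ we have $\|g_n/g_m-1\|_{\rho_n}\le1/2$, and the power series of the logarithm gives $\|\log g_n\|_{\rho_n}\le\|\log g_m\|_{1}+\log2$.
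\end{proof}

We identify real $2\times2$ matrices with real-linear maps $a+b\sigma$ of $\bbC$, where $\sigma$ is complex conjugation. In the basis $1,i$, we have $\sigma=\operatorname{diag}(1,-1)$. The determinant of $a+b\sigma$ is $|a|^2-|b|^2$ and its trace is $2\Re a$. For matrix functions of $\lambda$, we use the submultiplicative norm
\[
\|a+b\sigma\|_\rho=\|a\|_\rho+\|b\|_\rho.
\]
If the determinant is $1$, the inverse is $\bar a-b\sigma$, so it has the same norm.

\section{An approximate factorization}

We show that the exponential of a traceless matrix function is close to a short product of exponentials of linear functions of $\lambda$.

\begin{lemma}\label{lemFactor}
Fix $I$. For all sufficiently large $L$, all $\rho\in(0,1]$, and all traceless $A$ with $\|A\|_\rho\le L$, there are $1\le m\le(L/\rho)^7$ and constant matrices
\[
Z_j=ip_j+q_j\sigma,\qquad p_j\in\bbR,\quad q_j\in\bbC,\quad|p_j|+|q_j|\le1,\qquad 1\le j\le m,
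\]
such that $Y_j=e^{\lambda Z_j}\cdots e^{\lambda Z_1}$ and $P_j=p_1+\dots+p_j$ obey
\[
P_m=0,\qquad|P_j|\le200(L/\rho)^2,\qquad\|Y_j\|_{\rho/2}\le e^{17L},\qquad\|Y_m-e^A\|_{\rho/2}\le e^{-8L}.
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $I$. Call a matrix elementary if it has the form
\[
W=g\,(\lambda c\sigma)\,g^{-1},\qquad g\in\{e^{i\lambda t},\,e^{\lambda\sigma}e^{i\lambda t}\},\quad t\in t_0\bbZ,\quad c\in\bbC.
\]
Its weight is $[W]_\rho=C_0|c|e^{\rho\sqrt{2|t|}}$. Since $e^{i\lambda t}\sigma e^{-i\lambda t}=e^{2i\lambda t}\sigma$, we can fix $C_0\ge1$ so that $\|W\|_\rho\le[W]_\rho$ for all $\rho\le1$.

We have $e^{\lambda\sigma}(i\sigma)e^{-\lambda\sigma}=\cosh(2\lambda)i\sigma-i\sinh(2\lambda)$. Thus a traceless matrix $D=ia+b\sigma$, with $a$ real, can be written as
\[
D=\lambda b_1\sigma+e^{\lambda\sigma}(\lambda b_2\sigma)e^{-\lambda\sigma},\qquad b_2=-\frac{ia}{\lambda\sinh2\lambda},\qquad b_1=\frac b\lambda-b_2\cosh2\lambda.
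\]
Applying Lemma~\ref{lemFourier} to $b_1,b_2$ expresses $D$ as a series of elementary matrices, one for each $g$, of total weight at most $C_1\|D\|_\rho$.

Assume $\|D\|_\rho\le\epsilon$, where $\epsilon>0$ is a small constant. Take a finite partial sum $S$ of this series with $\|D-S\|_\rho\le\|D\|_\rho/4$, and let $G_1$ be the product of the exponentials of its terms, in any order. Then
\[
G_1^{-1}e^D=1+(D-S)+O(\|D\|_\rho^2).
\]
For small $\epsilon$, this is $e^{D_1}$ with $\|D_1\|_\rho\le\|D\|_\rho/2$, and $D_1$ is traceless because the determinant is $1$. Repeating the step $r=\lceil20L\rceil$ times gives
\[
e^D=G_1\cdots G_re^{D_r},\qquad\|D_r\|_\rho\le e^{-10L}.
\]
The elementary matrices used have total weight at most $2C_1\epsilon\le1$. Now delete $e^{D_r}$ and all factors $e^W$ with $\rho\sqrt{2|t|}>20L$. For the latter, $[W]_{\rho/2}\le e^{-10L}[W]_\rho$, so the remaining product $G$ obeys
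\[
\|G-e^D\|_{\rho/2}\le Ce^{-10L}.
\]

Apply this to $D=A/n$ with $n=\lceil L/\epsilon\rceil$. Then $\|G\|_{\rho/2}\le e^{L/n}+Ce^{-10L}$. For large $L$, it follows that $\|G^l\|_{\rho/2}\le2e^L$ for $l\le n$ and, by telescoping,
\[
\|G^n-e^A\|_{\rho/2}\le Cne^{-9L}\le e^{-8L}.
\]

Each factor $e^W=ge^{\lambda c\sigma}g^{-1}$ of $G$ has $|c|\le1$ and $|t|\le200(L/\rho)^2$. Cutting the rotations $e^{\pm i\lambda t}$ into equal pieces, we write it as a product of at most $C(L/\rho)^2$ matrices $e^{\lambda Z}$ of the required form. Their parameters $p$ add up to $0$ and have partial sums bounded by $|t|$. Their partial products have norm at most $Ce^{\rho\sqrt{|t|}}\le Ce^{15L}$ in $\cA_{\rho/2}(I)$. Since $G^n$ contains at most $Cnr(L/\rho)^2$ factors $e^W$, we obtain $G^n=Y_m$ with $m\le C(L/\rho)^6\le(L/\rho)^7$; an empty product is replaced by $Z_1=0$. Finally, each $Y_j$ consists of one such partial product, some complete factors of $G$, and a power of $G$. Hence $\|Y_j\|_{\rho/2}\le Ce^{15L}\cdot e\cdot2e^L\le e^{17L}$.
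\end{proof}

\section{Oscillatory potentials and transfer matrix estimates}

For $k>0$ and a real solution of $-u''+\lambda Vu=k^2u$, we use the standard substitution
\[
w=e^{-ikx}(u'+iku),\qquad u=k^{-1}\Im(e^{ikx}w),
\]
which gives the system
\begin{equation}\label{eqSystem}
w'=\frac{\lambda V(x)}{2k}\big(-i+ie^{-2ikx}\sigma\big)w.
\end{equation}
Let $T(x,y,k)$ be its transfer matrix from $y$ to $x$; the variable $\lambda$ is usually suppressed. It has determinant $1$, it is real analytic in $\lambda$, and it equals $1$ if $V=0$ on $(y,x)$. Since $\lambda\in\cA_1(I)$, we may regard \eqref{eqSystem} as an equation in $\cA_\rho(I)$.

The following lemma prescribes the transfer matrix near one value of $k$, with almost no effect on distant values.

\begin{lemma}\label{lemGate}
Fix $I$, $M\ge1$, $\eta\in(0,1)$, and set $\gamma=\eta/(80M)$. The following holds for all sufficiently large $X$. Let
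\[
X^{-\gamma}\le\rho\le1,\qquad k_0\in[1/M,M],\qquad a\ge0,\qquad\ell\ge X^\eta,
\]
and let $A$ be traceless with $\|A\|_\rho\le\gamma\log X$. Then there is a real $V\in C_c^\infty(a,a+\ell)$ with $|V|\le X^\eta/\ell$ such that for $k\in[1/M,M]$:
\begin{itemize}
\item[(a)] if $|k-k_0|\ell\le X^{-\eta}$, then with $\vartheta=(k-k_0)a$,
\[
T(a+\ell,a,k)=e^{-i\vartheta}Re^Ae^{i\vartheta},\qquad\|R-1\|_{\rho/2}\le X^{-\gamma};
\]
\item[(b)] if $|k-k_0|\ell\ge X^\eta$, then $\|T(a+\ell,a,k)-1\|_{\rho/2}\le X^{-\gamma}$.
\end{itemize}
In both cases, $\|T(x,a,k)\|_{\rho/2}\le X^\eta$ for $a\le x\le a+\ell$.
\end{lemma}

\begin{proof}
Put $L=\gamma\log X$, so that $X^\eta=e^{80ML}$, and apply Lemma~\ref{lemFactor}. Since $\rho\ge e^{-L}$, we have $m\le e^{8L}$. Below, norms are taken in $\cA_{\rho/2}(I)$ and constants depend only on $I,M$.

Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi=1$. Let $a_j=a+j\ell/m$ and
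\[
\varphi_j(x)=\frac m\ell\,\varphi\Big(\frac m\ell(x-a_{j-1})\Big),\qquad
V(x)=2k_0\sum_{j=1}^m\varphi_j(x)\big(-p_j+2\Im(q_je^{2ik_0x})\big).
\]
Then $|V|\le Cm/\ell\le X^\eta/\ell$. On $[a_{j-1},a_j]$, the coefficient in \eqref{eqSystem} is $\lambda\varphi_jk_0/k$ times
\begin{equation}\label{eqSix}
ip_j+q_je^{2i(k_0-k)x}\sigma+\bar q_je^{-2ik_0x}-q_je^{2ik_0x}-ip_je^{-2ikx}\sigma-\bar q_je^{-2i(k+k_0)x}\sigma.
\end{equation}
Write this coefficient as $\lambda\varphi_j\tilde Z_j+S(x)$, where $\tilde Z_j=e^{-i\vartheta}Z_je^{i\vartheta}$ in case (a) and $\tilde Z_j=ip_jk_0/k$ in case (b). Both summands have bounded $L^1$ norm in $x$. We claim that
\[
\Xi(x):=\int_{a_{j-1}}^xS(y)\,dy=O(mX^{-\eta}).
\]
Integration by parts gives $\int_{a_{j-1}}^x\varphi_j(y)e^{i\xi y}dy=O(m/(\ell|\xi|))$. This handles the last four terms of \eqref{eqSix}, and in case (b) also the second. In case (a), the first two terms, multiplied by $k_0/k$, differ from $\tilde Z_j$ by $O(|k-k_0|\ell)=O(X^{-\eta})$. This proves the claim.

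By Gronwall's inequality, $T=T(x,a_{j-1},k)$ is bounded on $[a_{j-1},a_j]$. Moreover,
\[
((1-\Xi)T)'=\lambda\varphi_j\tilde Z_jT-\Xi\,(\lambda\varphi_j\tilde Z_j+S)T.
\]
Thus $(1-\Xi)T$ solves the equation with coefficient $\lambda\varphi_j\tilde Z_j$, up to an error of $L^1$ norm $O(mX^{-\eta})$. Consequently,
\[
T(a_j,a_{j-1},k)=e^{\lambda\tilde Z_j}+O(mX^{-\eta}).
\]

The product $\tilde Y_j=e^{\lambda\tilde Z_j}\cdots e^{\lambda\tilde Z_1}$ equals $e^{-i\vartheta}Y_je^{i\vartheta}$ in case (a) and $e^{i\lambda P_jk_0/k}$ in case (b). In both cases, $\|\tilde Y_j^{\pm1}\|\le K:=e^{17ML}$. Therefore
\[
\tilde Y_j^{-1}T(a_j,a,k)=\big(1+O(K^2mX^{-\eta})\big)\tilde Y_{j-1}^{-1}T(a_{j-1},a,k).
\]
Multiplying these relations, we obtain for large $X$
\[
\|T(a_j,a,k)-\tilde Y_j\|\le CK^3m^2X^{-\eta}\le e^{-8L}.
\]
This gives $\|T(x,a,k)\|\le CK\le X^\eta$. Claim (b) follows from $P_m=0$. Claim (a) follows from $\|Y_m-e^A\|\le e^{-8L}$ and $\|e^{-A}\|\le e^L$.
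\end{proof}

We now allow several values of $k$ and larger matrices $A$. To keep errors from being amplified, each step is conjugated by the error accumulated so far.

\begin{lemma}\label{lemSeveral}
Fix $I$, $M\ge1$, $\eta\in(0,1)$. There are $\gamma,c\in(0,1)$ such that the following holds for all sufficiently large $X$ and all $\rho\in[X^{-\gamma},1]$. Let $F\subset[1/M,M]$ consist of at most $M$ points at mutual distances at least $X^{\eta-1}$. For $k\in F$, let $A_k$ be traceless with $\|A_k\|_\rho\le M\log X$. Then there is a real $V\in C_c^\infty(X,2X)$ with $|V|\le X^{\eta-1}$ such that for $k\in F$ and $x\in[X,2X]$,
\begin{align*}
T(2X,X,k)&=R_ke^{A_k},&\|R_k-1\|_{c\rho}&\le X^{-\gamma},\\
T(x,X,k)&=B_k(x)e^{\theta_k(x)A_k},&\|B_k(x)\|_{c\rho}&\le X^\eta,
\end{align*}
with $\theta_k(x)\in[0,1]$ independent of $\lambda$. The same holds, with $A_k=0$, for all $k\in[1/M,M]$ at distance at least $X^{\eta-1}$ from $F$.
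\end{lemma}

\begin{proof}
We may assume $F\ne\emptyset$. Let $\gamma_0$ be the exponent of Lemma~\ref{lemGate} for $I,M,\eta/2$, and let $n=\lceil4M/\gamma_0\rceil$. Divide $[X,2X]$ into $n\,\#F$ equal intervals and assign $n$ of them to each point of $F$. Proceeding from left to right, we keep the transfer matrices from $X$ to the current endpoint in the form $R_ke^{\theta_kA_k}$, starting with $R_k=1$, $\theta_k=0$.

On an interval assigned to $k_0$, apply Lemma~\ref{lemGate} with
\[
A=n^{-1}R_{k_0}A_{k_0}R_{k_0}^{-1}.
\]
Its norm is at most $\gamma_0\log X$ as long as $\|R_{k_0}\|\le2$. Since $e^AR_{k_0}=R_{k_0}e^{A_{k_0}/n}$, part (a) shows that $\theta_{k_0}$ increases by $1/n$, while $R_{k_0}$ is multiplied on the left by $1+O(X^{-\gamma_0})$. All other $k$ under consideration fall under part (b), so $\theta_k$ is unchanged and $R_k$ is multiplied by a factor of the same kind. There are at most $nM$ steps, each of which halves $\rho$. The claims follow for large $X$, with $c=2^{-nM}$ and $\gamma=\gamma_0/2$.
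\end{proof}

\section{An iteration and outline of the construction}

From now on, $u(x,k)$ is the solution with $u(0,k)=0$, $u'(0,k)=1$, so that $w(x,k)=T(x,0,k)1$. We control its norm by the quantity
\[
Q(X,k)=\int_0^Xu(x,k)^2\,dx+k^{-2}X^{7/4}|w(X,k)|^2.
\]
A \emph{frame} at $k$ is a matrix solution $\Phi_k(x)=T(x,0,k)C_k$, where $C_k$ is a real analytic matrix function of $\lambda\in\bbR$ with $\det C_k=1$ and $C_k1=1$. Unless another choice is specified, $C_k=1$. The matrix
\[
\Pi_k(x)=\Phi_k(x)\,\sigma\,\Phi_k(x)^{-1}
\]
is traceless and fixes $w(x,k)$. Thus, for $f>0$, $e^{-f\Pi_k(x)}$ contracts the Dirichlet solution by $e^{-f}$, whatever its direction may be.

\begin{definition}
A \emph{state} at $X$ consists of a real $V\in C_c^\infty(0,X)$, a number $\rho\in(0,1]$, a finite set $F\subset(0,\infty)$, and a frame $\Phi_k$ and a cutoff $\chi_k$ for each $k\in F$. It is \emph{$M$-regular} if $F\subset[1/M,M]$ consists of at most $M$ points at mutual distances at least $X^{-2/3}$, and
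\[
\rho\ge(\log X)^{-M},\qquad\|\chi_k\Pi_k(X)\|_{\rho,\bbR}\le M\quad\text{for }k\in F.
\]
\end{definition}

\begin{lemma}\label{lemIterate}
Fix $I$, $M\ge1$, $\eta\in(0,1/4]$. There are $\gamma,c\in(0,1)$ with the following property. Take an $M$-regular state at $X_0$, where $X_0$ is sufficiently large in terms of $I,M,\eta$, and put $X_n=X_0^{2^n}$, $\rho_n=c^n\rho$. Then $V$ can be extended to $(0,\infty)$ by adding functions in $C_c^\infty(X_n,2X_n)$, $n\ge0$, so that $|V(x)|\le2x^{\eta-1}$ for $x\ge X_0$ and, for $k\in F$ and $\lambda\in I$,
\begin{align}
\Phi_k(x)&=B\,\Phi_k(X_n)X_n^{-\theta\chi_k\sigma},&\|B\|_{\rho_{n+1},I}&\le X_n^\eta,&x&\in[X_n,2X_n],\label{eqInside}\\
\Phi_k(x)&=R_n\Phi_k(X_n)X_n^{-\chi_k\sigma},&\|R_n-1\|_{\rho_{n+1},I}&\le X_n^{-\gamma},&x&\in[2X_n,X_{n+1}].\label{eqAfter}
\end{align}
Here $R_n$ depends on $k$, while $B$ and $\theta\in[0,1]$ depend on $k$ and $x$. Moreover:
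\begin{itemize}
\item[(a)] $\sup_n\|\Pi_k(X_n)\|_{\rho_n,I}<\infty$;
\item[(b)] if $\lambda\in I$ and $\chi_k(\lambda)=1$, then $Q(X_n,k)$ is nonincreasing in $n$;
\item[(c)] $\int_0^{X_n}u(x,k)^2dx\to\infty$ uniformly on $\{\lambda\in I\mid\chi_k(\lambda)=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\gamma,c$ from Lemma~\ref{lemSeveral} with $4M$ in place of $M$. If $X_0$ is large, then $\rho_n\ge X_n^{-\gamma}$ for all $n$ and $\sum_nX_n^{-\gamma}\le1/2$. On $(X_n,2X_n)$, apply that lemma with
\[
A_k=-(\log X_n)\,\chi_k\Pi_k(X_n).
\]
This gives \eqref{eqInside} and \eqref{eqAfter}, and hence
\[
\Pi_k(X_{n+1})=R_n\Pi_k(X_n)R_n^{-1}.
\]
By induction, $\|\chi_k\Pi_k(X_n)\|_{\rho_n,I}\le4M$, so every step is allowed. The same identity gives (a), since $\Pi_k(X_0)$ is real analytic and so belongs to $\cA_1(I)$.

If $\chi_k(\lambda)=1$, then $|w(x,k)|\le X_n^\eta|w(X_n,k)|$ on $[X_n,2X_n]$, and $|w(x,k)|\le2X_n^{-1}|w(X_n,k)|$ on $[2X_n,X_{n+1}]$. Thus
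\[
\int_{X_n}^{X_{n+1}}|w(x,k)|^2dx+X_{n+1}^{7/4}|w(X_{n+1},k)|^2\le9X_n^{3/2}|w(X_n,k)|^2\le X_n^{7/4}|w(X_n,k)|^2.
\]
As $|u|\le|w|/k$, this proves (b).

If $\chi_k(\lambda)=0$, then on $[2X_n,X_{n+1}]$ the function $ku$ is a free wave with amplitude at least $2^{-n-1}\min_I|w(X_0,k)|>0$. Since $4^{-n}X_{n+1}\to\infty$, (c) follows.
\end{proof}

Note that (a) holds on all of $I$, regardless of the cutoffs. This is what allows the range of couplings to grow:

\begin{corollary}\label{corRestart}
In the setting of Lemma~\ref{lemIterate}, fix new cutoffs supported in $I$ for the points of $F$. Also fix finitely many additional positive points, with zero cutoffs. These data, together with $V|_{(0,X_n)}$ and $\rho_n$, form a state at $X_n$. For any given $I',\eta'$, Lemma~\ref{lemIterate} applies to this state with $I',\eta'$ in place of $I,\eta$, provided that $n$ is large enough.
\end{corollary}

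\begin{proof}
By (a), \eqref{eqCutoff}, and $\log X_n=2^n\log X_0$, there is $M'$ independent of $n$ such that the state is $M'$-regular for all large $n$. It remains to let $X_n$ exceed the threshold for $I',M',\eta'$.
\end{proof}

Both theorems are proved by running Lemma~\ref{lemIterate} for a long time, stopping, and restarting with more energies, a larger $I$, and a smaller $\eta$. For Theorem~\ref{thmSC}, we also split one energy into two at each stage.

\section{Proof of Theorem \ref{thmPP}}

\begin{lemma}\label{lemFsigma}
For an $F_\sigma$ set $\Omega\subset\bbR\setminus\{0\}$, there are cutoffs $\psi_s$ supported in $I_{s+1}$, $s\ge1$, such that $\psi_s(\lambda)=1$ for all large $s$ if $\lambda\in\Omega$, and $\psi_s(\lambda)=0$ for infinitely many $s$ if $\lambda\notin\Omega$.
\end{lemma}

\begin{proof}
Write $\Omega$ as an increasing union of compact sets $K_m$. Write the open set $\bbR\setminus K_m$ as a union of compact sets $J_{m,l}$, $l\ge1$, with open neighborhoods $J^*_{m,l}\subset\bbR\setminus K_m$, such that each point lies in $J^*_{m,l}$ for only finitely many $l$. Enumerate the pairs $(m,l)$ by $s$. Let $\psi_s$ equal $1$ on $I_s\setminus J^*_{m,l}$ and be supported in $I_{s+1}\setminus J_{m,l}$. A point of $\Omega$ lies in only finitely many of the sets $J^*_{m,l}$. A point outside $\Omega$ lies in some $J_{m,l}$ for every $m$.
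\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPP}]
Let $k_j=\sqrt{E_j}$. The set in \eqref{eqOmega} is the set on which the lower semicontinuous function $\lambda\mapsto\int_0^\infty u(x,k_j)^2dx$ is finite. Hence it is an $F_\sigma$ set, and it clearly does not contain $0$.

Conversely, let $\psi_{j,s}$ be the cutoffs of Lemma~\ref{lemFsigma} for $\Omega_j$, and let $\eta_s=1/(s+3)$. Stage $s$ of the construction starts from a state with $F=\{k_1,\dots,k_s\}$, in which $k_j$ has cutoff $\psi_{j,s}$ for $j<s$ and $k_s$ has cutoff $0$. For $s=1$, take $V=0$ on a long initial interval and $\rho=1$.

At stage $s$, apply Lemma~\ref{lemIterate} with $I_{s+2}$ and $\eta_s$, and keep the potential up to $X_n$. By part (c), we can take $n\ge1$ so large that
\begin{equation}\label{eqLarge}
\int_0^{X_n}u(x,k_j)^2\,dx\ge s\qquad\text{if }j<s,\ \lambda\in I_{s+2},\ \psi_{j,s}(\lambda)=0.
\end{equation}
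The cutoffs $\psi_{j,s+1}$ are supported in $I_{s+2}$, so by Corollary~\ref{corRestart} we can also arrange that stage $s+1$ can start at $X_n$.

The resulting potential obeys \eqref{eqDecay} because $\eta_s\to0$. If $\lambda\in\Omega_j$, then from some stage on $Q(\cdot,k_j)$ is nonincreasing along the points $X_n$, so $u(\cdot,k_j)\in L^2$. If $\lambda\notin\Omega_j$ and $\lambda\ne0$, then \eqref{eqLarge} applies for infinitely many $s$, so $u(\cdot,k_j)\notin L^2$.
\end{proof}

\section{Proof of Theorem \ref{thmSC}}

We recall from Weyl theory \cite{Tes} that an eigenvalue has mass
\begin{equation}\label{eqMass}
\mu_\lambda(\{k^2\})=\Big(\int_0^\infty u(x,k)^2\,dx\Big)^{-1}.
\end{equation}
The constant $2$ in the next lemma therefore expresses conservation of mass when one eigenvalue is replaced by two.

\begin{lemma}\label{lemSplit}
In the setting of Lemma~\ref{lemIterate}, let $k\in F$, and suppose that $\chi_k=1$ on a set $I'=I_s\subset I$. Let $\epsilon>0$ and let $\Lambda\subset\bbR$ be countable. There is $M'$ such that, for all large $n$ and $X=X_n$, we can choose
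\[
\delta\in[X^{-2}/M',M'X^{-2}]\ \text{ with }\ k_\pm:=k\pm\delta\notin\Lambda,\qquad \rho'\in[(\log X)^{-M'},1],
\]
frames at $k_\pm$, and a replacement for $V$ on $(X,X^4)$, in $C_c^\infty(X,X^4)$ and with $|V(x)|\le x^{3\eta-1}$, so that:
\begin{itemize}
\item[(a)] for $k'\in F\setminus\{k\}$, we have $\|\Pi_{k'}(X^4)\|_{\rho',I}\le M'$, and $Q(X^4,k')\le Q(X,k')$ on $I$;
\item[(b)] $\|\Pi_{k_\pm}(X^4)\|_{\rho',I'}\le M'$, and $Q(X^4,k_\pm)\le(2+\epsilon)Q(X,k)$ on $I'$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof are independent of $n$. Estimates concerning $k,k_\pm$ are in $\cA_{c'\rho_n}(I')$, and those concerning other points of $F$ are in $\cA_{c'\rho_n}(I)$. The constants $c',\gamma>0$ will be decreased finitely many times, and $\rho'$ is the final value of $c'\rho_n$. Before a traceless matrix given on $I'$ is used in Lemma~\ref{lemGate} or \ref{lemSeveral}, it is extended to a traceless matrix on $I$ with at most twice the norm.

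\emph{Step 1: solutions at $k$.} Let $U_l=\Phi_k(X_l)X_l^{\sigma}$. On $I'$, \eqref{eqAfter} reads $U_{l+1}=R_lU_l$. Thus the $U_l$ are bounded and $U_{l+1}-U_l=O(X_l^{-\gamma})$ in $\cA_{\rho_{l+1}}(I')$. Write $u=u(\cdot,k)$, and let $v=k^{-1}\Im(e^{ikx}\Phi_k(x)i)$ be the second solution of the frame, so that $u'v-uv'=1/k$. By \eqref{eqInside} and \eqref{eqAfter},
\[
\int_{X_l}^{X_{l+1}}\|u(x)\|_{\rho_{l+1},I'}^2\,dx\le CX_l^{-1/2},\qquad\int_{X_l}^{X_{l+1}}\|v(x)\|_{\rho_{l+1},I'}^2\,dx\le CX_{l+1}^3.
\]
The interval $[0,X_0]$ contributes a constant, so
\begin{equation}\label{eqUV}
\int_0^X\|u(x)\|^2dx\le C,\qquad\int_0^X\|v(x)\|^2dx\le CX^3.
\end{equation}
Put $U=U_n$ and $N=(\int_0^Xu^2dx)^{1/2}$. Lemma~\ref{lemLog} applies to the sequences $\int_0^{X_l}u^2dx$ and $|U_l1|^2$; the second is bounded below because $\det U_l=1$. It shows that $\log N$ and $\log|U1|$ have bounded norms. Hence so do $N^{\pm1}$, $|U1|^{\pm1}$, and the unimodular function $\omega=U1/|U1|$.

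\emph{Step 2: solutions at $k_\pm$.} Fix $\tau_0\ge1$ with $\tau_0^{-2}\le\epsilon/2$, and let
\[
\delta=\frac{\tau}{2k^2X^2},
\]
where $\tau\in[\tau_0,\tau_0+1]$ is chosen so that $k_\pm\notin\Lambda$. For $u_\pm=u(\cdot,k_\pm)$, write $(u_\pm,u_\pm')=y_1(u,u')+y_2(v,v')$. Then $y_1(0)=1$, $y_2(0)=0$, and
\[
y_1'=-\kappa\,v\,(y_1u+y_2v),\qquad y_2'=\kappa\,u\,(y_1u+y_2v),
\]
where $\kappa=k(k_\pm^2-k^2)=\pm\tau X^{-2}+O(X^{-4})$. By \eqref{eqUV}, the coefficients of the system for $(y_1,X^{3/2}y_2)$ have $L^1(0,X)$ norm $O(X^{-1/2})$. Therefore $y_1=1+O(X^{-1/2})$ and $y_2=O(X^{-2})$ on $[0,X]$, and
\begin{equation}\label{eqFirstHalf}
\int_0^X\|u_\pm-u\|^2dx=O(X^{-1}).
\end{equation}
It follows that $y_2(X)=\kappa\int_0^Xuu_\pm\,dx=\kappa(N^2+O(X^{-1/2}))$. At $x=X$,
\[
e^{-ikX}(u_\pm'+iku_\pm)=\Phi_k(X)(y_1+iy_2)=U(X^{-1}y_1+iXy_2).
\]
Since $\delta X=O(X^{-1})$, replacing $k$ by $k_\pm$ on the left gives
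\begin{equation}\label{eqAtX}
Xw(X,k_\pm)=U(1\pm i\tau N^2)+O(X^{-1/2}).
\end{equation}

We now define the new potential. It is zero outside the intervals mentioned below.

\emph{Step 3: making the angle between the two solutions independent of $\lambda$.} On $(X,2X)$, apply Lemma~\ref{lemSeveral} to $F\setminus\{k\}$ with $A_{k'}=-3(\log X)\Pi_{k'}(X)$. At $k_\pm$, the transfer matrix over this interval is $1+O(X^{-\gamma})$.

Let $\nu$ be the nilpotent matrix with $\nu1=0$, $\nu i=1$, and let $b=\Re\big((Ui)\overline{U1}\big)/|U1|^2$. The matrix $Ue^{-b\nu}$ has determinant $1$ and orthogonal columns, the first of which is $U1$. Thus it equals $\omega|U1|^\sigma$. The traceless matrices
\[
A_1=-b\,U\nu U^{-1},\qquad A_2=\log(N/|U1|)\,\omega\sigma\omega^{-1}
\]
have bounded norms, and $e^{A_2}e^{A_1}U=\omega N^\sigma$. Apply Lemma~\ref{lemGate} with $k_0=k$, using $A_1$ on $(2X,3X)$ and $A_2$ on $(3X,4X)$. The points $k_\pm$ fall under case (a), with $\vartheta=O(X^{-1})$. By \eqref{eqAtX},
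\begin{equation}\label{eqTuned}
Xw(4X,k_\pm)=\omega N(1\pm i\tau)+O(X^{-\gamma}).
\end{equation}
The bounds on intermediate transfer matrices give $\int_X^{4X}u_\pm^2dx=O(X^{2\eta-1})=o(1)$.

\emph{Step 4: contracting both solutions at once.} Let $X'=\delta^{-1}\arctan(1/\tau)$, which is comparable to $X^2$. On $(4X,X')$, the $u_\pm$ are free waves. By \eqref{eqTuned}, uniformly on $I'$,
\begin{equation}\label{eqSecondHalf}
\int_{4X}^{X'}u_\pm^2\,dx=\frac{N^2(1+\tau^2)X'}{2k^2X^2}+o(1)\le(1+\tau^{-2})N^2+o(1).
\end{equation}
The point $X'$ was chosen so that the two solutions become collinear there:
\[
e^{\pm i\delta X'}(1\pm i\tau)=\pm i\sqrt{1+\tau^2}.
\]
Apply Lemma~\ref{lemGate} with $k_0=k$, $a=X'$, $\ell=X^{2-3\eta}$, and $A=\zeta(\log X)\,\omega\sigma\omega^{-1}$. Here the constant $\zeta\in(0,\gamma/4]$ is so small that $\|A\|\le\frac\gamma4\log X$. Since $\delta\ell=O(X^{-3\eta})$, case (a) applies to $k_\pm$ with $\vartheta=\pm\delta X'$. The matrix $e^A$ multiplies $i\omega$ by $X^{-\zeta}$, and it enlarges the error in \eqref{eqTuned} to at most $O(X^{-3\gamma/4})$. Hence
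\begin{equation}\label{eqContracted}
w(X'+\ell,k_\pm)=\pm i\sqrt{1+\tau^2}\,e^{\mp i\delta X'}X^{-1-\zeta}\,\omega N\,(1+o(1)).
\end{equation}
Also, $\int_{X'}^{X'+\ell}u_\pm^2dx=O(\ell X^{2\eta-2})=o(1)$. On this interval, $|V(x)|\le X^{4\eta-2}\le x^{3\eta-1}$.

\emph{Step 5: contracting them separately.} Let $X''=X^{2+\zeta}$. Define the frames at $k_\pm$ by
\[
\Phi_{k_\pm}(X'')i=\frac{iw(X'',k_\pm)}{|w(X'',k_\pm)|^2},\qquad\text{so that}\qquad\Pi_{k_\pm}(X'')=\frac{w(X'',k_\pm)}{\overline{w(X'',k_\pm)}}\,\sigma.
\]
These have bounded norms by \eqref{eqContracted}. With $\eta'=\min(\eta,\zeta/12)$, we have $2\delta\ge(X'')^{\eta'-1}$ for large $n$. We can therefore apply Lemma~\ref{lemSeveral} on $(X'',2X'')$, with exponent $\eta'$, to the set $\{k_+,k_-\}$ and the matrices $A_{k_\pm}=-3(\log X)\Pi_{k_\pm}(X'')$. Since $(X'')^{\eta'}\le X^{\zeta/4}$, we obtain
\[
\int_{X'+\ell}^{2X''}u_\pm^2\,dx=O(X^{-\zeta/2}),\qquad w(x,k_\pm)=O(X^{-4})\quad\text{on }[2X'',X^4].
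\]
Together with \eqref{eqFirstHalf} and \eqref{eqSecondHalf}, the estimates above give, uniformly on $I'$,
\[
Q(X^4,k_\pm)\le(2+\tau^{-2})N^2+o(1).
\]
As $N^2\le Q(X,k)$ and $N$ is bounded below, the inequality in (b) holds for large $n$. The matrix $\Pi_{k_\pm}(X^4)$ is obtained from $\Pi_{k_\pm}(X'')$ by conjugation with $1+O(X^{-\gamma})$, which completes (b).

Finally, let $k'\in F\setminus\{k\}$. It is at a fixed distance from $k$, so each of the four pieces of $V$ placed beyond $2X$ has transfer matrix $1+O(X^{-\gamma})$ at $k'$, with intermediate transfer matrices bounded by $X$. Hence $\Pi_{k'}(X^4)$ is obtained from $\Pi_{k'}(X)$ by conjugation with $1+O(X^{-\gamma})$, and it is bounded by Lemma~\ref{lemIterate}(a). The ratio $|w(x,k')|/|w(X,k')|$ is at most $X^\eta$ on $[X,2X]$, at most $CX^{-2}$ on $[2X,X^4]$, and at most $CX^{-3}$ at $X^4$. Therefore
\[
\int_X^{X^4}|w(x,k')|^2dx+X^7|w(X^4,k')|^2\le CX^{3/2}|w(X,k')|^2,
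\]
and (a) follows for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSC}]
Keep $k_j$, $\psi_{j,s}$, $\eta_s$ from the proof of Theorem~\ref{thmPP}. Choose distinct points $r_1,r_2,\dots$, dense in $(0,\infty)$ and different from all $k_j$. Let $\Lambda$ consist of all $k_j$ and $r_j$.

Each $r_j$ will be the root of a binary tree, whose vertices we call nodes. A node $k$ has a generation $d(k)$, with $d(r_j)=0$, and a compact interval $\Delta_k\subset(0,\infty)$ of positive length centered at $k$, with $|\Delta_{r_j}|\le1/j$.

Stage $s$ starts from a state in which $F$ consists of $k_1,\dots,k_s$ and the current leaves of the trees rooted at $r_1,\dots,r_s$. For $s=1$, take $V=0$ on a long initial interval, $\rho=1$, $F=\{k_1,r_1\}$, and zero cutoffs. Each stage has two parts.

(i) Apply Lemma~\ref{lemIterate} with $I_{s+2}$ and $\eta_s$, and denote the resulting potential on $(0,\infty)$ by $V_s$. By Corollary~\ref{corRestart}, we can stop at a distant point and restart with the following cutoffs: $\psi_{j,s}$ at $k_j$, and at each leaf a cutoff supported in $I_{s+2}$ and equal to $1$ on $I_{s+1}$.

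(ii) Apply Lemma~\ref{lemIterate} again with $I_{s+2}$ and $\eta_s$. Then apply Lemma~\ref{lemSplit}, with $I'=I_{s+1}$ and $\epsilon=2^{-s}$, to a leaf $k$ which has been in $F$ the longest. Replace $k$ in $F$ by its children $k_\pm$, with $d(k_\pm)=d(k)+1$ and $|\Delta_{k_\pm}|=\delta/2$. At $X^4$, give each leaf a cutoff supported in $I_{s+1}$ and equal to $1$ on $I_s$, keep the cutoffs at the $k_j$, and add $k_{s+1},r_{s+1}$ with zero cutoffs.

By Lemma~\ref{lemSplit} and \eqref{eqCutoff}, this state is $M''$-regular for all large $n$, with $M''$ independent of $n$; note that $2\delta\ge(X^4)^{-2/3}$. We take $n$ so large that stage $s+1$ can start at $X^4$, that \eqref{eqLarge} holds, and that $\delta\le|\Delta_k|/4$. The intervals $\Delta_{k_\pm}$ are then disjoint subsets of $\Delta_k$, of total length at most $|\Delta_k|/4$.

The resulting $V$ obeys \eqref{eqDecay}. It obeys \eqref{eqOmega} by the argument for Theorem~\ref{thmPP}, together with Lemma~\ref{lemSplit}(a).

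Every node is eventually split, so the intervals of the $j$-th tree define a Cantor set of zero Lebesgue measure. Let $\beta_j$ be the probability measure which gives mass $2^{-d(k)}$ to $\{t^2\mid t\in\Delta_k\}$ for each node $k$ of this tree. It is singular continuous, and it is the weak limit as $s\to\infty$ of
\[
\beta_{j,s}=\sum_k2^{-d(k)}\delta_{k^2},
\]
where the sum of point masses runs over the leaves of the $j$-th tree at the start of stage $s$.

Fix $j$ and $\lambda\ne0$, and choose $s_0\ge j$ with $\lambda\in I_{s_0}$. From part (ii) of stage $s_0$ on, all cutoffs at leaves of the $j$-th tree equal $1$ at $\lambda$. By Lemmas~\ref{lemIterate}(b) and \ref{lemSplit}, $Q$ does not increase at a leaf, and it grows by a factor of at most $2+2^{-s}$ on passing to a child at stage $s$. Since $\prod_s(1+2^{-s-1})<\infty$, there is $C=C(j,\lambda)$ such that $Q\le C2^{d(k)}$ for all these leaves $k$ at the start of every stage $s>s_0$.

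Let $\mu_{\lambda,s}$ be the Dirichlet spectral measure for the potential $\lambda V_s$. For this potential, Lemma~\ref{lemIterate}(b) gives $\int_0^\infty u(x,k)^2dx\le C2^{d(k)}$ at each of those leaves. By \eqref{eqMass},
\[
\mu_{\lambda,s}\ge C^{-1}\beta_{j,s}.
\]
The bounded potentials $V_s$ and $V$ agree on initial intervals whose lengths tend to infinity. The Weyl disks for $\lambda V$ shrink to a point, so the Weyl functions converge, and $\mu_{\lambda,s}\to\mu_\lambda$ vaguely. Passing to the limit gives $\mu_\lambda\ge C^{-1}\beta_j$.

Thus $\beta=\sum_j2^{-j}\beta_j$ obeys $\beta\ll\mu_\lambda$ for all $\lambda\ne0$. Its support is $[0,\infty)$, because the $r_j$ are dense and $|\Delta_{r_j}|\to0$. Since $\beta$ is singular continuous, it is absolutely continuous with respect to the singular continuous part of $\mu_\lambda$. The essential spectrum of $H_\lambda$ is $[0,\infty)$, so the last claim follows.
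\end{proof}

\section{Examples of radial potentials and stratified media}

Our potentials vanish near $0$, so $V(|x|)$ is smooth in every dimension.

\begin{proof}[Proof of Example~\ref{exRadial}]
For $d=1$, the restriction of the operator to odd functions is unitarily equivalent to $H_\lambda$. For $d=3$, the same is true of its restriction to radial functions, by the map $f(r)\mapsto\sqrt{4\pi}\,rf(r)$. In both cases the essential spectrum of the full operator is $[0,\infty)$, so the claims follow from Theorem~\ref{thmSC}.
\end{proof}

\begin{proof}[Proof of Example~\ref{exStratified}]
Take $V$ from the proof of Theorem~\ref{thmPP} with all $\Omega_j=(-\infty,0)$. It obeys $|V(x)|\le2x^{-3/4}$ and vanishes on an initial interval of any desired length, so we may assume $|V|\le1/2$. Substituting $\psi=e^{i(\xi\cdot y-\omega t)}f(z)$ gives
\[
-f''-\omega^2V(|z|)f=(\omega^2-|\xi|^2)f=E_jf.
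\]
The odd extension of the eigenfunction of $H_{-\omega^2}$ at $E_j$ is a square-integrable solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} S.~Agmon, I.~Herbst, and S.~Maad Sasane, \emph{Persistence of embedded eigenvalues}, J. Funct. Anal. 261 (2011), 451--477.

\bibitem{AHS} S.~Agmon, I.~Herbst, and E.~Skibsted, \emph{Perturbation of embedded eigenvalues in the generalized $N$-body problem}, Comm. Math. Phys. 122 (1989), 411--438.

\bibitem{BCR} K.~Beauchard, J.-M.~Coron, and P.~Rouchon, \emph{Controllability issues for continuous-spectrum systems and ensemble controllability of Bloch equations}, Comm. Math. Phys. 296 (2010), 525--557.

\bibitem{BHC} K.~R.~Brown, A.~W.~Harrow, and I.~L.~Chuang, \emph{Arbitrarily accurate composite pulse sequences}, Phys. Rev. A 70 (2004), 052318.

\bibitem{CK98} M.~Christ and A.~Kiselev, \emph{Absolutely continuous spectrum for one-dimensional Schr\"odinger operators with slowly decaying potentials: some optimal results}, J. Amer. Math. Soc. 11 (1998), 771--797.

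\bibitem{CK02} M.~Christ and A.~Kiselev, \emph{Scattering and wave operators for one-dimensional Schr\"odinger operators with slowly decaying nonsmooth potentials}, Geom. Funct. Anal. 12 (2002), 1174--1234.

\bibitem{CHM} J.~Cruz-Sampedro, I.~Herbst, and R.~Mart\'inez-Avenda\~no, \emph{Perturbations of the Wigner--von Neumann potential leaving the embedded eigenvalue fixed}, Ann. Henri Poincar\'e 3 (2002), 331--345.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999), 341--347.

\bibitem{Den} S.~A.~Denisov, \emph{On the coexistence of absolutely continuous and singular continuous components of the spectral measure for some Sturm--Liouville operators with square summable potential}, J. Differential Equations 191 (2003), 90--104.

\bibitem{GNN} F.~Gesztesy, S.~N.~Naboko, and R.~Nichols, \emph{On a problem in eigenvalue perturbation theory}, J. Math. Anal. Appl. 428 (2015), 295--305.

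\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{JL} S.~Jitomirskaya and W.~Liu, \emph{Noncompact complete Riemannian manifolds with dense eigenvalues embedded in the essential spectrum of the Laplacian}, Geom. Funct. Anal. 29 (2019), 238--257.

\bibitem{KS} R.~Killip and R.~Sims, \emph{Absence of reflection as a function of the coupling constant}, J. Math. Phys. 47 (2006), 062102.

\bibitem{Kis} A.~Kiselev, \emph{Imbedded singular continuous spectrum for Schr\"odinger operators}, J. Amer. Math. Soc. 18 (2005), 571--603.

\bibitem{LK} J.-S.~Li and N.~Khaneja, \emph{Control of inhomogeneous quantum ensembles}, Phys. Rev. A 73 (2006), 030302.

\bibitem{LO} W.~Liu and D.~C.~Ong, \emph{Sharp spectral transition for eigenvalues embedded into the spectral bands of perturbed periodic operators}, J. Anal. Math. 141 (2020), 625--661.

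\bibitem{Nab} S.~N.~Naboko, \emph{Dense point spectra of Schr\"odinger and Dirac operators}, Theoret. and Math. Phys. 68 (1986), 646--653.

\bibitem{vNW} J.~von Neumann and E.~Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929), 465--467.

\bibitem{PK} B.~Pryor and N.~Khaneja, \emph{Fourier synthesis methods for control of inhomogeneous quantum systems}, arXiv:0705.2566.

\bibitem{Rem} C.~Remling, \emph{The absolutely continuous spectrum of one-dimensional Schr\"odinger operators with decaying potentials}, Comm. Math. Phys. 193 (1998), 151--170.

\bibitem{Sim97} B.~Simon, \emph{Some Schr\"odinger operators with dense point spectrum}, Proc. Amer. Math. Soc. 125 (1997), 203--208.

\bibitem{Sim98} B.~Simon, \emph{Spectral averaging and the Krein spectral shift}, Proc. Amer. Math. Soc. 126 (1998), 1409--1413.

\bibitem{Sim00} B.~Simon, \emph{Schr\"odinger operators in the twenty-first century}, in Mathematical Physics 2000, Imperial College Press, 2000, 283--288.

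\bibitem{Tes} G.~Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Graduate Studies in Mathematics 157, American Mathematical Society, 2014.

\end{thebibliography}

\end{document}
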